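# A short proof of the capacity per unit cost of a channel that heats up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch, Lapidoth and Sotiriadis studied a Gaussian channel whose noise variance is raised by a weighted sum of the past input powers. They showed that its capacity per unit cost is $(1+\alpha)/2$, with or without feedback, where $\alpha$ is the sum of the weights. We give a short, self-contained proof. The transmitter sends isolated pulses, and the receiver chooses the codeword whose pulse positions collect the most energy. Two pointwise inequalities remove the memory from the error analysis. Markov's inequality and the weak law of large numbers for i.i.d. variables then complete it.

## 1. The theorem

Let $\sigma^2>0$, and let $\alpha_1,\alpha_2,\ldots\ge 0$ satisfy $\alpha:=\sum_{j\ge1}\alpha_j<\infty$. The channel has real inputs $X_k$ and outputs

$$
Y_k=X_k+\sqrt{V_k}\,U_k,\qquad V_k=\sigma^2+\sum_{\nu=1}^{k-1}\alpha_{k-\nu}X_\nu^2,\qquad k\ge1,
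$$

where the $U_k$ are i.i.d. standard Gaussian variables, independent of the message.

A code of length $n$ carries a message $M$ that is uniform on $\{1,\dots,N\}$. Without feedback, $X_k$ is a function of $M$. With feedback, it is a function of $(M,Y_1,\dots,Y_{k-1})$. The inputs must satisfy
$$
\sum_{k=1}^n\mathbb E X_k^2\le nP.
$$
The receiver guesses $M$ from $Y=(Y_1,\dots,Y_n)$. A rate $R$ is achievable if there are codes, one for each length $n$, with $\liminf_n n^{-1}\log N\ge R$ and error probability tending to zero. Logarithms are natural.

Dividing inputs and outputs by $\sigma$ leaves the weights unchanged. We therefore take $\sigma=1$, so that $P$ is the signal-to-noise ratio. Let $C(P)$ and $C_{\rm FB}(P)$ be the suprema of the achievable rates without and with feedback.

**Theorem** (Koch, Lapidoth and Sotiriadis [1, 2]).
$$
\sup_{P>0}\frac{C(P)}{P}\;=\;\sup_{P>0}\frac{C_{\rm FB}(P)}{P}\;=\;\lim_{P\downarrow0}\frac{C(P)}{P}\;=\;\frac{1+\alpha}{2}.
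$$

The evaluation of the two suprema is Theorem 1 of [1]. Theorem 2 of the journal version [2] also states the limit. We prove the whole statement, with no further assumption on the weights.

## 2. Previous work and what is new

The only previous proof I know is that of [1], given in more detail in [2]. Its converse is short. Its direct part has five stages:

1. It introduces a stationary channel with an infinite past, and simulates that channel by adding noise at the receiver.
2. It uses joint ergodicity and the general coding theorem of Verdú and Han [3] to show that a mutual information rate is achievable.
3. It shows that a conditional mutual information involving the infinite past vanishes, and applies Cesàro's theorem. The vanishing is asserted in [1] and proved in an appendix of [2].
4. It writes the remaining mutual information as a difference of relative entropies, and evaluates and bounds the Gaussian one.
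5. It shows that the other, which involves a Gaussian mixture, is $o(P)$. This uses a lemma of Verdú [4] and a data-processing bound that is uniform over the past.

**The contribution of this paper is a direct part that needs none of these stages** (Section 3). It bounds the error probability on the original channel, with a specified decoder. It uses no coding theorem, no ergodic theory and no information measure, and it never writes down a likelihood. The converse (Section 4) is the output-energy argument of [1] in a shorter form, and I claim no novelty for it.

The ingredients have the following sources.

- Strong pulses followed by silence are the inputs used in [1]. The interpretation of $1+\alpha$ as an energy gain is offered as a heuristic in [2, §4.1]. Our decoder turns that heuristic into a proof.
- Pulse-position modulation achieves the capacity per unit cost of memoryless channels with a free input symbol [4].
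- Peaky signals with energy detection are classical for wideband fading channels [5, 6, 7].
- The conditional Chernoff bound for a random code is standard, both for maximum-likelihood decoding [6, Ch. 5] and for other decoding metrics [8].

The memoryless result of [4] does not apply here, because heat can persist forever. Uncoded pulse-position modulation does not suffice either: its rate tends to zero, whereas the theorem concerns $C(P)$ at fixed $P>0$. The proof must control the heat from a number of pulses proportional to $n$.

## 3. The direct part

**Proposition 1.** *If $0<r<(1+\alpha)/2$, then $C(P)\ge rP$ for all sufficiently small $P>0$.*

The idea is that a pulse of energy $E$ adds about $(1+\alpha)E$ to the expected output energy. Noise alone produces a large energy $t$ with probability roughly $e^{-t/2}$. So each pulse should carry about $(1+\alpha)E/2$ nats.

**Proof.**

**Step 1: constants.** Choose $s>r/(1+\alpha)$ and $\theta>1$ with $s\theta^2<1/2$. Then
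$$
K:=\mathbb E\,e^{s\theta^2U_1^2}<\infty .
$$
For a positive integer $L$ and independent standard Gaussian variables $U_0,\dots,U_{L-1}$, put
$$
Z=L^2\Bigl(1+\sum_{j=1}^{L-1}\alpha_jU_j^2\Bigr)-2\theta L\,|U_0|. \tag{1}
$$
As $L\to\infty$ we have $\mathbb EZ/L^2\to1+\alpha$. We can therefore fix $L$ so that $W:=L\log K-sZ$ satisfies $\mathbb EW<-rL^2$.

For every $q\ge1$ we have $W\le\log(1/q+e^W)\le\log2+|W|$. By dominated convergence, we can fix an integer $q$ so large that
$$
\mathbb E\log\bigl(1/q+K^Le^{-sZ}\bigr)<-rL^2. \tag{2}
$$
Finally, since the weights are summable, we can fix an integer $T\ge L$ with
$$
1+L^2\sum_{j\ge T}\alpha_j\le\theta^2. \tag{3}
$$

**Step 2: the code.** Fix $0<P\le L^2/(qT)$. Given $n$, let $m=\lfloor nP/L^2\rfloor$, so that $mqT\le n$. Divide the first $mqT$ channel uses into $m$ *frames*, each consisting of $q$ *slots* of length $T$.

A word $c\in\{1,\dots,q\}^m$ is sent as follows. In frame $i$, send a pulse of amplitude $L$ at the first time of slot $c_i$. At all other times, send zero. Every word has energy $mL^2\le nP$.

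Draw $N=\lceil e^{nrP}\rceil$ codewords independently and uniformly from $\{1,\dots,q\}^m$. Let $G_i(a)$ be the sum of the squares of the first $L$ outputs in slot $a$ of frame $i$. The decoder chooses a message whose codeword maximizes
$$
S(c)=\sum_{i=1}^mG_i(c_i).
$$

**Step 3: two pointwise bounds.** Fix the message, and let $c$ be its codeword. Write $U_{i,a,0},\dots,U_{i,a,L-1}$ for the variables $U_k$ at the first $L$ times of slot $a$ of frame $i$.

At any time in a slot, the pulses of earlier slots lie at distinct lags, all at least $T$. By (3), $V_k\le\theta^2$ throughout every empty slot, and also at the time of every pulse. For the empty slots this gives
$$
G_i(a)\le\theta^2\sum_{j=0}^{L-1}U_{i,a,j}^2\qquad(a\ne c_i). \tag{4}
$$
If a pulse is sent at time $k$, then
$$
Y_k^2=\bigl(L+\sqrt{V_k}\,U_k\bigr)^2\ge L^2-2\theta L|U_k|,
\qquad
Y_{k+j}^2\ge\alpha_jL^2U_{k+j}^2\quad(1\le j<L).
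$$
Adding these inequalities gives
$$
G_i(c_i)\ge Z_i, \tag{5}
$$
where $Z_i$ is the expression (1) with $U_{i,c_i,j}$ in place of $U_j$. The $U_k$ are independent of the codebook and the frames are disjoint, so $Z_1,\dots,Z_m$ are i.i.d. copies of $Z$.

**Step 4: the error probability.** Let $c'$ be the codeword of another message. By (4) and (5),
$$
e^{s(S(c')-S(c))}\le\prod_{i=1}^m\Phi_i,
\qquad
\Phi_i:=\begin{cases}
1&\text{if }c_i'=c_i,\\[2pt]
\exp\Bigl(s\theta^2\sum_{j=0}^{L-1}U_{i,c_i',j}^2-sZ_i\Bigr)&\text{if }c_i'\ne c_i .
\end{cases}
$$
Let $\mathcal F$ be the $\sigma$-field generated by $c$ and the variables $U_{i,c_i,j}$. It determines all the $Z_i$. Given $\mathcal F$, the symbols $c_i'$ and the variables $U_{i,a,j}$ with $a\ne c_i$ are mutually independent and keep their original laws. Hence the $\Phi_i$ are conditionally independent, and
$$
\mathbb E[\Phi_i\mid\mathcal F]\le B_i:=1/q+K^Le^{-sZ_i}.
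$$
Markov's inequality gives
$$
\Pr\bigl(S(c')\ge S(c)\mid\mathcal F\bigr)\le\prod_{i=1}^mB_i .
$$
There are $N-1\le e^{nrP}\le e^{rL^2(m+1)}$ other messages. By the union bound, with ties counted as errors,
$$
\Pr(\text{error})\le\mathbb E\min\Bigl\{1,\ \exp\Bigl(rL^2(m+1)+\sum_{i=1}^m\log B_i\Bigr)\Bigr\}. \tag{6}
$$
The variables $\log B_i$ are i.i.d. and integrable, and by (2) their mean is less than $-rL^2$. By the weak law of large numbers, the exponent in (6) tends to $-\infty$ in probability as $n\to\infty$. The minimum lies in $[0,1]$, so its expectation tends to zero.

The bound (6) is the same for every message, so it also bounds the error probability averaged over messages and codebooks. For each $n$, some codebook does at least as well as this average, and every codebook satisfies the power constraint. Hence $rP$ is achievable. $\square$

## 4. The converse

**Proposition 2.** *For all $P>0$, we have $C_{\rm FB}(P)\le(1+\alpha)P/2$.*

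**Proof.** Consider any feedback code. Both $X_k$ and $V_k$ are functions of $(M,Y_1,\dots,Y_{k-1})$, which is independent of $U_k$. Thus $\mathbb EY_k^2=\mathbb EX_k^2+\mathbb EV_k$, and
$$
\sum_{k=1}^n\bigl(\mathbb EY_k^2-1\bigr)
=\sum_{\nu=1}^n\Bigl(1+\sum_{j=1}^{n-\nu}\alpha_j\Bigr)\mathbb EX_\nu^2
\le(1+\alpha)nP. \tag{7}
$$
The conditional density $f(y\mid M)$ of $Y$ is a product of Gaussian factors with means $X_k$ and variances $V_k\ge1$. Let $f_Y$ be the density of $Y$, and let $f_0$ be the standard Gaussian density on $\mathbb R^n$. Since the relative entropy $D(f_Y\|f_0)$ is nonnegative,
$$
\begin{aligned}
I(M;Y)&\le I(M;Y)+D(f_Y\|f_0)=\mathbb E\log\frac{f(Y\mid M)}{f_0(Y)}\\
&=\frac12\sum_{k=1}^n\mathbb E\bigl[Y_k^2-U_k^2-\log V_k\bigr]
\le\frac{(1+\alpha)nP}{2}.
\end{aligned}
$$
The last step uses (7) and $\log V_k\ge0$. If the code has error probability $\varepsilon_n$, Fano's inequality states that
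$$
(1-\varepsilon_n)\log N\le I(M;Y)+\log2 .
$$
Divide by $n$ and let $n\to\infty$ with $\varepsilon_n\to0$. $\square$

**Proof of the Theorem.** Feedback can be ignored, so Proposition 2 gives
$$
\frac{C(P)}P\le\frac{C_{\rm FB}(P)}P\le\frac{1+\alpha}2\qquad\text{for all }P>0 .
$$
Proposition 1 gives $\liminf_{P\downarrow0}C(P)/P\ge(1+\alpha)/2$. All the claimed equalities follow. $\square$

## 5. A by-product: non-Gaussian noise

The authors of [2] point out that their reduction to a stationary channel is specific to Gaussian noise. Section 3 uses only that the $U_k$ are i.i.d., that $\mathbb EU_1^2=1$, and that $K<\infty$. It therefore also proves the following.

**Corollary.** *Let the $U_k$ be i.i.d. with any law satisfying $\mathbb EU_1^2=1$, and put*
$$
t^*=\sup\{t\ge0:\mathbb E\,e^{tU_1^2}<\infty\}\in[0,\infty].
$$
*Then $\liminf_{P\downarrow0}C(P)/P\ge(1+\alpha)\,t^*$.*

**Proof.** There is nothing to prove if $t^*=0$. Otherwise, let $0<r<(1+\alpha)t^*$. In Step 1, choose $s>r/(1+\alpha)$ and $\theta>1$ with $s\theta^2<t^*$, and let the variables in (1) have the given law. The rest of Section 3 is unchanged. $\square$
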